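\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ci}{\mathcal I}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ct}{\mathcal T}
\newcommand{\cz}{\mathcal Z}
\newcommand{\ca}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
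\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The sharp threshold for a Schr\"odinger equation with fractional noise]{The sharp threshold for a nonlinear Schr\"odinger equation with fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Schr\"odinger equation on $\R^d$ with the localized nonlinearity $\rho^2|u|^2$ and an additive fractional noise of Hurst index $(H_0,\dots,H_d)$. In every dimension, we prove that the Wick-renormalized equation is almost surely locally well-posed when $2H_0+H_1+\dots+H_d>d+\frac12$. This condition is optimal. At the threshold and below it, a resonance that depends on the solution diverges, and no deterministic additive counterterm restores well-posedness in the Wick sense.
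\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{General introduction}
This paper is concerned with the equation
\begin{equation}\label{eq}
\imath\partial_tu-\Delta u=\rho^2|u|^2+\dot B,\qquad u(0)=\phi,\qquad t\in[0,T],\ x\in\R^d.
\end{equation}
Here $\rho\not\equiv0$ is real, smooth and compactly supported, and $\dot B=\partial_t\partial_{x_1}\cdots\partial_{x_d}B$, where $B$ is a fractional Brownian sheet of index $H\in(0,1)^{d+1}$. The solution $\Psi$ of the linear equation has every local Sobolev regularity smaller than
$$\al_H:=2H_0+\sum_{i=1}^dH_i-(d+1).$$

The model was introduced by Deya, Schaeffer and Thomann \cite{DST}. They solved it locally in time when $\al_H>0$ and $d\le4$. When $\al_H\le0$ a Wick renormalization is needed, and they obtained local well-posedness for
$$\al_H>-\tfrac3{20}\quad(d=1),\qquad\al_H>-\tfrac1{10}\quad(d=2),\qquad\al_H>-\tfrac1{24}\quad(d=3),$$
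provided $\rho$ is a tensor product. We determine the exact range. Let $\Psi_n$ and $u_n$ be the solutions of the linear equation and of the renormalized equation driven by a frequency truncation of the noise. Informally, our results read as follows.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $H\in(0,1)^{d+1}$.

\noindent$(i)$ \textbf{Case $\al_H>-\frac12$.} Equation \eqref{eq} is almost surely locally well-posed in the Wick sense. The approximations $u_n$ converge to the solution, and $\rho(u_n-\Psi_n)$ converges in $L^2_{t,x}$.

\noindent$(ii)$ \textbf{Case $\al_H\le-\frac12$.} This convergence fails on every time interval, for every choice of deterministic additive counterterms. If $d\ge2$, it fails for every initial condition. If $d=1$, it fails for every initial condition outside one real affine hyperplane.
\end{theorem}

The precise statements are Theorems \ref{thm:wp} and \ref{thm:ip}. Space-time white noise in dimension one lies exactly on the threshold, and so belongs to case $(ii)$.

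The closest later work is by Schaeffer \cite{Sch}, who considered a noise which is white in time and Bessel-regularized in space. He proved multilinear smoothing for the second-order stochastic term. He then solved a deformed version of \eqref{eq}, containing an additional random counterterm, when the regularity of $\Psi$ exceeds $-\frac14$, $-\frac16$, $-\frac1{12}$ for $d=1,2,3$ respectively. On the circle, with another renormalization, Deya, Fukuizumi and Thomann \cite{DFT} reached $\al_H>-\frac14$ for $H_0>\frac12$ and $H_1>\frac14$. For random data on the two-dimensional torus, Liu \cite{Liu} proved well-posedness above regularity $-\frac12$, and divergence of the second Picard iterate from $-\frac34$ downwards. See also \cite{OO} for the wave and heat equations. In contrast with the latter divergence results, item $(ii)$ concerns the nonlinear solutions themselves.

The value $\frac12$ has a heuristic explanation. A wave of frequency $N$ stays in the support of $\rho$ for a time of order $N^{-1}$. Hence the Duhamel operator, localized on both sides, gains almost one derivative. During the passage, the slowly varying part of $u$ acts on the wave as a complex potential. It changes the intensity by a relative amount of order $N^{-1}$, proportional to a line integral of $\rho^2\Im u$. The waves of frequency $N$ in $\Psi$ have total intensity $N^{-2\al_H}$. Thus $|u|^2$ contains a term of size $N^{-2\al_H-1}$ which depends on $u$, and the sum over dyadic $N$ is finite exactly when $\al_H>-\frac12$.

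From now on we set $\al:=-\al_H$, and all times belong to $[0,1]$.

\subsection{Step 1: The stochastic objects}
Let $S_t=e^{-\imath t\Delta}$ and $\ci F(t)=-\imath\int_0^tS_{t-t'}F(t')\,dt'$. As in \cite{DST}, let $\dot B_n$ be the part of $\dot B$ with time frequency at most $4^n$ and space frequency at most $2^n$, with $\dot B_0=0$. Put $\Psi_n=\ci\dot B_n$ and $\sigma_n(t)=\E|\Psi_n(t,x)|^2$. The renormalized approximate equation is
\begin{equation}\label{eqn}
u_n=S\phi+\Psi_n+\ci\big(\rho^2(|u_n|^2-\sigma_n)\big).
\end{equation}
Following \cite{GKO,Sch}, we estimate the Duhamel integral of the Wick square rather than the square itself. We also need one cubic object:
$$Y_n:=\ci\big(\rho^2(|\Psi_n|^2-\sigma_n)\big),\qquad\Pi_n:=\overline{\Psi_n}\,Y_n.$$

\begin{proposition}\label{prop:sto}
Let $d\ge1$ and $\max(\al,0)<\be<\frac12$. There is $\delta>0$ such that, for every test function $\vt$,
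$$\E\Big[\|\vt(\Psi_n-\Psi_{n-1})\|_{C_1W^{-\be,\infty}}+\|\vt(Y_n-Y_{n-1})\|_{C_1L^\infty}+\|\vt(\Pi_n-\Pi_{n-1})\|_{C_1W^{-\be,\infty}}\Big]\lesssim2^{-\delta n}.$$
In particular the three sequences converge almost surely, locally in space, to limits $\Psi$, $Y$, $\Pi$.
\end{proposition}

\subsection{Step 2: Interpretation of the equation}
Define
$$\Xi_n=(V_n,U_n):=\big(\rho(\Psi_n+Y_n),\ \rho^2(|Y_n|^2+2\Re\Pi_n)\big),$$
and let $\Xi_\infty$ be the limit of this sequence. For a pair $\Xi=(V,U)$, put
$$\cn_\Xi(w):=|w|^2+2\Re(\overline Vw)+U.$$
If $u_n=\Psi_n+Y_n+v_n$, then \eqref{eqn} is equivalent to $v_n=S\phi+\ci\cn_{\Xi_n}(\rho v_n)$.

\begin{definition}
Let $\al<\frac12$. A Wick solution of \eqref{eq} is a process $u=\Psi+Y+v$ such that $v=S\phi+\ci\cn_{\Xi_\infty}(\rho v)$.
\end{definition}

In the range where \cite{DST} constructs the Wick square, $Y$ is the Duhamel integral of $\rho^2$ times that square, and this is the Wick equation of \cite{DST} after a change of unknown.

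\subsection{Step 3: Local well-posedness}
The regularity $s$ of the data and the space $\ce_T$ for $\rho v$ are as follows.
\begin{itemize}
\item If $d\le3$, let $-\min(\frac12-\al,\frac{4-d}6)<s<0$ and $\ce_T:=L^2_TH^{s+\frac12}\cap L^q_TL^r$, where $(\frac1q,r)=(|s|,2)$ for $d\le2$ and $(\frac1q,r)=(|s|+\frac14,3)$ for $d=3$.
\item If $d\ge4$, let $s>\frac d2$ and $\ce_T:=C_TH^{\frac12}\cap L^{2d}_TL^{2d}$.
\end{itemize}

\begin{theorem}[Local well-posedness for $\al_H>-\frac12$]\label{thm:wp}
Let $d\ge1$, $\al<\frac12$ and $\phi\in H^s(\R^d)$. Almost surely, there is $T>0$ with the following properties.

\noindent$(i)$ There is a unique Wick solution $u=\Psi+Y+v$ on $[0,T]$ with $\rho v\in\ce_T$.

\noindent$(ii)$ For every $n$, equation \eqref{eqn} has a unique solution $u_n=\Psi_n+Y_n+v_n$ on $[0,T]$ with $\rho v_n\in\ce_T$. One has $\vt u_n\to\vt u$ in $C_TH^{-\frac12}$ for every test function $\vt$, and $\rho(u_n-\Psi_n)\to\rho(u-\Psi)$ in $L^2_TL^2$.

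If $d\le3$, the null set does not depend on $\phi$, and $\phi\mapsto v$ is locally Lipschitz from $H^s$ to $C_TH^s$.
\end{theorem}

This covers all the initial conditions allowed in the rough case of \cite{DST}, with no structural assumption on $\rho$. For $d\ge4$, the dependence on $\phi$ is controlled by \eqref{stab} below.

For $d\le3$ the proof is a contraction argument. In high dimension $H^{1/2}$ is far below the scaling regularity $\frac d2-2$, and we obtain the missing integrability from the stationarity of the noise. To do so we use a Newton scheme with smoothing, as in \cite{Mos}, whose linearization lags a fixed number of steps behind. Each increment is then a Gaussian polynomial of bounded degree, conditionally on the very low frequencies. Conditioning on low frequencies is an idea of Bourgain \cite{Bou} and of Deng, Nahmod and Yue \cite{DNY}.

\subsection{Step 4: Optimality of the threshold}
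Here we allow $\sigma_n$ in \eqref{eqn} to be any real, deterministic, locally integrable function of $(t,x)$. We also let $n$ run along any fixed deterministic subsequence.

Call $\phi\in H^{-\frac12}(\R^d)$ a \emph{convergent datum} if there are $T>0$ and an event of positive probability on which \eqref{eqn} has (measurable) solutions $u_n$ on $[0,T]$ such that $\rho(u_n-\Psi_n)$ converges in $L^2_TL^2$ to some $w$. This is the convergence which lets the term $\rho^2|u-\Psi|^2$ of the Wick equation pass to the limit. We say that the datum is \emph{attained} if, moreover, $\frac1\ep\int_0^\ep\!\int\rho w\,dx\,dt\to\jb{\phi,\rho^2}$ on this event as $\ep\to0$. The solutions of Theorem \ref{thm:wp} have both properties.

\begin{theorem}[Non-convergence for $\al_H\le-\frac12$]\label{thm:ip}
Let $\al\ge\frac12$.

\noindent$(i)$ If $d\ge2$, or if $\al\ge1$, there is no convergent datum.

\noindent$(ii)$ If $d=1$, all the convergent data which are attained have the same value of $\Im\jb{\phi,\rho^2}$.
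\end{theorem}

\begin{remark}
For $d=1$ and $\frac12\le\al<1$, we do not decide what happens on the exceptional hyperplane. The theorem also leaves open the existence of limits in weaker topologies, or with counterterms depending on the solution.
\end{remark}

\subsection{Notations}
We write $\jb x=(1+|x|^2)^{1/2}$ and $P=\imath\partial_t-\Delta$. The space $W^{s,p}$ has norm $\|\jb\nabla^sf\|_{L^p(\R^d)}$. For a Banach space $X$, we abbreviate $L^p([0,T];X)$ and $C([0,T];X)$ to $L^p_TX$ and $C_TX$. We fix a real test function $\chi$ equal to $1$ near $\supp\rho$, and set $\ck F:=\rho\,\ci(\chi F)$. We denote by $Q_N$ the spatial multiplier with symbol $Q(\cdot/N)$, where $Q$ is smooth, real, even, supported in $B(0,1)$ and equal to $1$ on $B(0,\frac12)$. The \emph{spectrum} of a function is the support of its spatial Fourier transform. Pairs are measured by
$$\|(V,U)\|:=\|V\|_{C_1W^{-\be,\infty}}+\|U\|_{C_1H^{-\be}}.$$
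Proposition \ref{prop:sto}, applied with a slightly smaller $\be$, gives $\E\|\Xi_n-\Xi_{n-1}\|\lesssim2^{-\delta n}$.

\subsection{Outline of the study}
Section \ref{sec:sto} contains the stochastic constructions. Theorem \ref{thm:wp} is proved in Section \ref{sec:low} for $d\le3$ and in Section \ref{sec:high} for $d\ge4$. Theorem \ref{thm:ip} is proved in Section \ref{sec:ip}. The proofs of two lemmas are deferred to Section \ref{sec:app}.

\section{Stochastic constructions}\label{sec:sto}

Write $\theta=(\xi,\eta)\in\R\times\R^d$, $D_n=\{|\xi|\le4^n,|\eta|\le2^n\}$ for $n\ge1$, and $D_0=\emptyset$. By the harmonizable representation of $B$,
$$\dot B_n=\int_{D_n}e^{\imath(t\xi+x\cdot\eta)}Z(d\theta),\qquad\Psi_n=\int_{D_n}\ga_t(\theta)e^{\imath x\cdot\eta}Z(d\theta).$$
Here $Z$ is the Gaussian spectral measure, satisfying $\overline{Z(A)}=Z(-A)$, with control measure $\fm$, and
$$\fm(d\theta)=c_H|\xi|^{1-2H_0}\prod_{i=1}^d|\eta_i|^{1-2H_i}d\theta,\qquad\ga_t(\theta)=-\imath\int_0^te^{\imath(t-t')|\eta|^2+\imath t'\xi}dt'=\frac{e^{\imath t|\eta|^2}-e^{\imath t\xi}}{\xi-|\eta|^2}.$$
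The restrictions of $Z$ to the shells $A_j=D_j\setminus D_{j-1}$ are independent. Those with $j\le m$ generate a $\sigma$-field $\cf_m$, and those with $j>m$ generate a $\sigma$-field $\ct_m$. We set $\psi_j=\Psi_j-\Psi_{j-1}$.

We say that the multiple Wiener--It\^o integral
$$\int a(t,x;\theta_1,\dots,\theta_k)\,e^{\imath x\cdot(\eta_1+\dots+\eta_k)}Z(d\theta_1)\cdots Z(d\theta_k)$$
has \emph{amplitude} $a$. Its variance is at most $k!\int|a|^2d\fm^{\otimes k}$. The factor $k!$ is absent if the $\theta_l$ range over $k$ distinct shells. We refer to \cite{Maj} for these facts and for the product formula.

If $X\ne0$ is a real random variable in the sum of the chaoses of order at most $K$, with $K\ge1$, then
\begin{equation}\label{gauss}
\|X\|_{L^p(\Omega)}\le C_p^K\|X\|_{L^2(\Omega)}\quad(p<\infty),\qquad\PP\big(|X|\le\ep\|X\|_{L^2(\Omega)}\big)\le C_K\ep^{1/K}.
\end{equation}
The first bound is hypercontractivity \cite{Jan}. The second is the Carbery--Wright inequality \cite{CW}. It does not depend on the number of Gaussian variables, and so it extends to Wiener chaos by approximation in $L^2(\Omega)$.

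\subsection{Preliminary estimates}
In this subsection $\al$ is arbitrary. Put
$$\varpi(\theta)=\jb{|\xi|-|\eta|^2}^{-1},\qquad\mu=\varpi^2\fm,\qquad A_j^*=\big\{\theta\in A_j:\ \big||\xi|-|\eta|^2\big|<4^j/8\big\}.$$
These objects are invariant under $\theta\mapsto-\theta$, and $\ga^*(\theta):=\sup_{t\le1}|\ga_t(\theta)|\lesssim\varpi(\theta)$.

\begin{lemma}\label{lem:mu}
Let $N=2^j$. The following bounds are uniform in $j\ge1$, $\zeta\in\R^d$ and $\tau\in\R$.

\noindent$(a)$ For $r>1$, $\int_{A_j}\varpi^rd\fm\lesssim N^{2\al}$. Moreover,
$$\mu(A_j\setminus A_j^*)\lesssim N^{2\al-2},\qquad\int_{A_j}\ga^*(\theta)\ga^*(-\theta)\,d\fm\lesssim N^{2\al-1}.$$

\noindent$(b)$ For $r>0$ with $r\ne1$, $\int_{A_j}\jb{\eta-\zeta}^{-r}d\mu\lesssim N^{2\al-\min(r,1)}$.

\noindent$(c)$ $\int_{A_j}\big(\jb{\xi-\tau}^{-1}+\jb{|\eta|^2-\tau}^{-1}\big)d\mu\lesssim jN^{2\al-2}$.

\noindent$(d)$ For $k\in\{0,1\}$ there is $c_k>0$ such that $N^{k-2\al}\int_{A_j^*}|\ga_t|^2|\eta|^{-k}d\fm\to c_kt$ as $j\to\infty$, boundedly in $t\in[0,1]$.
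\end{lemma}

\begin{proof}
Since $\fm(A_1)<\infty$, we may assume $j\ge2$, so that $\max(|\xi|,|\eta|^2)>N^2/4$ on $A_j$. By scaling, $\fm(D_j)=cN^{2\al+2}$. On $A_j\setminus A_j^*$ we have $\varpi\lesssim N^{-2}$. This gives the second bound in $(a)$, and handles this set in the first bound of $(a)$ and in $(b)$, $(c)$.

On $A_j^*$, both $|\xi|$ and $|\eta|^2$ lie in $[N^2/8,N^2]$. There $\fm\lesssim d\xi\otimes\pi$, with
$$\pi(d\eta)=N^{2-4H_0}\mathbf 1_{\{N^2/8\le|\eta|^2\le N^2\}}\prod_i|\eta_i|^{1-2H_i}d\eta.$$
In polar coordinates, one sees that $\pi$ has mass $O(N^{2\al})$ and that its image under $\eta\mapsto|\eta|^2$ has density $O(N^{2\al-2})$. As $\int\varpi^rd\xi\lesssim1$ for $r>1$, the first bound in $(a)$ follows. It also follows that confining $\xi$ or $|\eta|^2$ to a unit interval leaves a $\mu$-mass $O(N^{2\al-2})$. Summing over $O(N^2)$ such intervals proves $(c)$.

On the support of $\pi$, some coordinate satisfies $|\eta_i|\gtrsim N$. Integrating in that coordinate first gives $\pi(B(\zeta,M))\lesssim MN^{2\al-1}$. We obtain $(b)$ by summing over dyadic $M\le N$, and by using the total mass where $|\eta-\zeta|>N$.

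One of $\theta$, $-\theta$ has a nonpositive time frequency, so $\ga^*(\theta)\ga^*(-\theta)\lesssim N^{-2}\varpi(\theta)$ on $A_j$. By Cauchy--Schwarz, $\int_{A_j}\varpi\,d\fm\lesssim N^{2\al+1}$. This completes $(a)$.

In $(d)$, the region $\xi<0$ contributes $O(N^{-2})$. For $\xi>0$, put $|\eta|=Nr$ and $\xi=N^2r^2+y$. Then $|\ga_t|^2=4y^{-2}\sin^2(ty/2)\lesssim\jb y^{-2}$, and the integral of this function over $y\in\R$ is $2\pi t$. By dominated convergence, the limit is a positive multiple of $t\int_{1/2}^1r^{2\al-1-k}dr$.
\end{proof}

We record three more elementary facts. The first is the Galilean identity
\begin{equation}\label{gal}
S_t(e^{\imath x\cdot\zeta}f)(x)=e^{\imath x\cdot\zeta+\imath t|\zeta|^2}(S_tf)(x+2t\zeta).
\end{equation}
Next, each derivative of $\Psi_n$ in $(t,x)$ has a variance bounded by a power of $2^n$. By the Sobolev embedding in time and Gaussianity, for $\ell\in\mathbb N$ and $p<\infty$,
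\begin{equation}\label{crude}
\|b\Psi_n\|_{L^p(\Omega;C^1([0,1];H^\ell))}\le C_{p,\ell}\,2^{C_\ell n}\|b\|_{H^\ell}.
\end{equation}
Finally, let $X_n$ be random fields on $[0,T]\times\R^d$ and let $C$ be a constant. The Gagliardo--Nirenberg inequality $\|X\|_\infty\lesssim\|X\|_{L^p}^{1-(d+1)/p}\|X\|_{W^{1,p}}^{(d+1)/p}$ in the variables $(t,x)$ shows that
\begin{equation}\label{sup}
\begin{gathered}
\text{if }\ \E\|X_n\|_{L^p_{t,x}}\lesssim_p2^{an}\ \text{ and }\ \E\|X_n\|_{W^{1,p}_{t,x}}\lesssim_p2^{Cn}\ \text{ for all }2\le p<\infty,\\
\text{then }\ \E\|X_n\|_{L^\infty_{t,x}}\lesssim2^{a'n}\ \text{ for all }a'>a.
\end{gathered}
\end{equation}

\subsection{Proof of Proposition \ref{prop:sto}}
\

\noindent\textbf{Step 1: The amplitude of $Y_n$.} By \eqref{gal}, $Y_n$ is a double integral over $D_n^2$ with amplitude
$$y(t,x;\theta,\theta')=-\imath\int_0^te^{\imath(t-t')|\zeta|^2}\ga_{t'}(\theta)\overline{\ga_{t'}(-\theta')}\,(S_{t-t'}\rho^2)(x+2(t-t')\zeta)\,dt',\qquad\zeta=\eta+\eta'.$$
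Let $h(\theta,\theta')=\sum_\tau\jb\tau^{-1/2}$, where $\tau$ runs over the four numbers in $\{\xi,|\eta|^2\}+\{\xi',-|\eta'|^2\}$. We claim that, for every multi-index $k$ and for $x$ in a compact set,
\begin{equation}\label{yb}
|\partial_x^ky|\lesssim\varpi(\theta)\varpi(\theta')\min\big(\jb\zeta^{-1},h(\theta,\theta')\big).
\end{equation}
By distinguishing the cases $|\xi-|\eta|^2|\ge1$ and $|\xi-|\eta|^2|<1$, we can write
$$\ga_t(\theta)=\varpi(\theta)\big(b_1(t)e^{\imath t\xi}+b_2(t)e^{\imath t|\eta|^2}\big),$$
with $b_1,b_2$ bounded in $C^1([0,1])$ uniformly in $\theta$. So it suffices to bound
$$\int_0^te^{\imath t'(\tau-|\zeta|^2)}f(t')\,dt',\qquad f(t')=b(t')(S_{t-t'}\partial^k\rho^2)(x+2(t-t')\zeta),$$
for $b$ bounded in $C^1$. The family $(S_r\rho^2)_{|r|\le1}$ is bounded in the Schwartz class. Hence $|f|+\jb\zeta^{-1}|f'|\lesssim\jb{(t-t')\zeta}^{-2}$, and the integral is $O(\jb\zeta^{-1})$. If $|\tau|\le2\jb\zeta^2$, this is also $O(\jb\tau^{-1/2})$. Otherwise, one integration by parts gives $O(|\tau|^{-1})$. This proves \eqref{yb}.

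By Lemma \ref{lem:mu}$(c)$, and since $\mu(D_n)\lesssim2^{2\be n}$,
\begin{equation}\label{hb}
\iint_{D_n^2\setminus D_{n-1}^2}h^2\,d\mu\,d\mu\lesssim n2^{n(2\al-2)}\mu(D_n)\lesssim2^{n(4\be-2)}.
\end{equation}
This bounds the variance of $Y_n-Y_{n-1}$ on compact sets. It also shows that $\iint h^2d\mu\,d\mu<\infty$.

\smallskip
\noindent\textbf{Step 2: The fields $\Psi_n$ and $\Pi_n$.} For $k$ large enough,
\begin{equation}\label{bessel}
\big|\jb\nabla^{-\be}(\vt a\,e^{\imath x\cdot\zeta})(x)\big|\lesssim\jb\zeta^{-\be}\jb x^{-2d}\|a\|_{C^k(\supp\vt)}.
\end{equation}
Indeed, by Peetre's inequality, the derivatives of order at most $2d$ of $\jb{\cdot+\zeta}^{-\be}\widehat{\vt a}$ have $L^1$ norm $O(\jb\zeta^{-\be}\|a\|_{C^k})$. Below we apply $\jb\nabla^{-\be}\vt$ to each field, and omit the factor $\jb x^{-4d}$ from the variances. Lemma \ref{lem:mu}$(b)$ gives
\begin{equation}\label{fro}
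\sup_\zeta\int_{A_j}\jb{\eta+\zeta}^{-2\be}d\mu\lesssim2^{2j(\al-\be)}.
\end{equation}
Thus the variance associated with $\Psi_n-\Psi_{n-1}$ is $O(2^{2n(\al-\be)})$.

By the product formula, $\Pi_n$ is the sum of a triple integral and two single integrals. The increment of the triple integral has variance bounded by a constant times
$$\iiint_{D_n^3\setminus D_{n-1}^3}h(\theta,\theta')^2\jb{\eta+\eta'+\eta''}^{-2\be}d\mu^{\otimes3}\lesssim2^{n(4\be-2)}+2^{2n(\al-\be)}.$$
Here we integrated in $\theta''$ with \eqref{fro} and then used \eqref{hb}. The first single integral has amplitude $\mathbf 1_{D_n}(\theta')\sum_{j\le n}a_j$, where
$$a_j(t,x;\theta')=\int_{A_j}\overline{\ga_t(\theta)}\,y(t,x;\theta,\theta')\,\fm(d\theta).$$
Since $2\be<1$, \eqref{yb} and \eqref{fro} give $|\partial_x^ka_j|\lesssim2^{2j(\al-\be)}\varpi(\theta')$. The increment of this integral therefore has variance $O(2^{2n(\al-\be)})$. The other single integral is bounded in the same way, with the roles of $\theta$ and $\theta'$ exchanged.

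\smallskip
\noindent\textbf{Step 3: Conclusion.} Let $X_n$ be one of $\vt(Y_n-Y_{n-1})$, $\jb\nabla^{-\be}(\vt\psi_n)$ and $\jb\nabla^{-\be}(\vt(\Pi_n-\Pi_{n-1}))$. We have shown that $\|X_n(t,x)\|_{L^2(\Omega)}\lesssim2^{-2\delta n}\jb x^{-2d}$ for some $\delta>0$. Hypercontractivity gives the first hypothesis of \eqref{sup} with $a=-2\delta$. The second one follows from \eqref{crude} and the algebra property of $H^\ell$ for large $\ell$. The proposition follows from \eqref{sup}. \qed

\section{Deterministic analysis of the equation when $d\le3$}\label{sec:low}

In this section and the next we solve, for $\Xi=\Xi_n$ and $n\le\infty$, the equation
\begin{equation}\label{fix}
w=\Gamma(w):=\rho S\phi+\ck\cn_\Xi(w).
\end{equation}
Any solution is supported in $\supp\rho$. Then $v=S\phi+\ci\cn_\Xi(w)$ satisfies $\rho v=w$, so \eqref{fix} is equivalent to the equation for $v$.

\subsection{Pointwise multiplication}
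For $0<\be<\be'$, the paraproduct estimates \cite[Chapter 2]{BCD} show that multiplication maps $B^{-\be}_{\infty,\infty}\times H^{\be'}$ into $B^{-\be}_{2,\infty}$. In particular,
\begin{equation}\label{prod}
\|Vw\|_{H^{-\be'}}\lesssim\|V\|_{W^{-\be,\infty}}\|w\|_{H^{\be'}}.
\end{equation}
In the rest of this section $d\le3$, $\nu:=-s$, and $\max(\al,0)<\be<\be'<\frac12-\nu$.

\subsection{Convolution with the Schr\"odinger group}
We use three classical results.
\begin{itemize}
\item The Strichartz estimates \cite{Caz}: $\|S\phi\|_{L^{q_0}_1W^{\sigma,r_0}}\lesssim\|\phi\|_{H^\sigma}$ if $(q_0,r_0)$ is admissible, by which we mean $2<q_0\le\infty$, $2\le r_0<\infty$ and $\frac2{q_0}+\frac d{r_0}=\frac d2$.
\item Local smoothing \cite{CS}: $\|\vt\jb\nabla^{1/2}S\phi\|_{L^2_1L^2}\lesssim\|\phi\|_{L^2}$ for every test function $\vt$. The commutator $[\jb\nabla^{\sigma+1/2},\vt]$ has order $\sigma-\frac12$, so that
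\begin{equation}\label{kato}
\|\vt S\phi\|_{L^2_1H^{\sigma+1/2}}\lesssim\|\phi\|_{H^\sigma},\qquad\sigma\in\R.
\end{equation}
\item The Christ--Kiselev lemma \cite{CK}: if an operator $F\mapsto\int K(t,t')F(t')\,dt'$ is bounded from $L^a_TX_1$ to $L^b_TX_2$ and $a<b$, then so is its truncation to $t'<t$.
\end{itemize}

\begin{lemma}\label{lem:lin}
One has $\|\rho S\phi\|_{\ce_T}\lesssim\|\phi\|_{H^{-\nu}}$ and, for some $\delta>0$,
$$\|\ci(\chi F)\|_{C_TH^{-\nu}}+\|\ck F\|_{\ce_T}\lesssim T^\delta\min\big(\|F\|_{L^2_TH^{-\be'}},\|F\|_{L^{q/2}_TL^{r/2}}\big).$$
\end{lemma}

\begin{proof}
Take $\sigma=-\nu$, and interpolate \eqref{kato}, with weight $2\nu$, and a Strichartz estimate, with weight $1-2\nu$. Choose $r_0=2$ if $d\le2$. If $d=3$, define $r_0\in(2,4)$ by $(1-2\nu)(\frac12-\frac1{r_0})=\frac16$. In both cases the resulting space is $L^q_TL^r$. This proves the first bound.

The same interpolation with $\sigma=0$, $r_0=2$ and weight $2\be'$ gives
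\begin{equation}\label{d1}
\|\chi S\phi\|_{L^{1/\be'}_1H^{\be'}}\lesssim\|\phi\|_{H^\nu}.
\end{equation}
Let $e_d=\frac14,\frac12,\frac14$ for $d=1,2,3$ respectively. The condition $0<\nu<\frac{4-d}6$ allows us to choose $p$ with
$$0<e_d-\tfrac\nu2<\tfrac1p<\min\big(e_d,1-\tfrac2q\big).$$
There is an admissible pair $(p,r_1)$. The space $W^{\nu,r_1}$ embeds into $L^\infty$ if $d\le2$ and into $L^3$ if $d=3$. Thus
\begin{equation}\label{d2}
\|\chi S\phi\|_{L^p_1L^{(r/2)'}}\lesssim\|\phi\|_{H^\nu}.
\end{equation}
By duality, \eqref{d1} and \eqref{d2} bound $\int_0^TS_{-t}(\chi F)\,dt$ in $H^{-\nu}$ by the norm of $F$ in $L_T^{1/(1-\be')}H^{-\be'}$ or in $L^{p'}_TL^{r/2}$. Both time exponents are smaller than $2$, whereas $q>2$. The first bound and the Christ--Kiselev lemma therefore give the required estimates in terms of these two norms. Since $\frac1{1-\be'}<2$ and $p'<\frac q2$, H\"older's inequality in time provides the factor $T^\delta$.
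\end{proof}

\subsection{Proof of Theorem \ref{thm:wp} when $d\le3$}
Suppose that $\|\Xi\|$, $\|\Xi'\|$, $\|w\|_{\ce_T}$ and $\|w'\|_{\ce_T}$ are at most $R$, and let $F=\cn_\Xi(w)-\cn_{\Xi'}(w')$. We estimate $|w|^2-|w'|^2$ in $L^{q/2}_TL^{r/2}$, and the other terms in $L^2_TH^{-\be'}$ by means of \eqref{prod}. Lemma \ref{lem:lin} gives
$$\|\ci(\chi F)\|_{C_TH^s}+\|\ck F\|_{\ce_T}\le C_RT^\delta\big(\|w-w'\|_{\ce_T}+\|\Xi-\Xi'\|\big).$$
Hence $\Gamma$ is a contraction on a ball of $\ce_T$, for a time $T$ depending only on bounds for $\|\phi\|_{H^s}$ and $\|\Xi\|$. The pair $(w,v)\in\ce_T\times C_TH^s$ is a locally Lipschitz function of $(\phi,\Xi)$. The same estimate on successive short intervals gives uniqueness in the whole of $\ce_T$. Since $\Xi_n\to\Xi_\infty$ almost surely and $\rho(u_n-\Psi_n)=\rho Y_n+w_n$, all the assertions follow. \qed

\section{Analysis of the equation when $d\ge4$}\label{sec:high}

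\subsection{A local regularization property}
The next bound, valid for all $d\ge1$, is a form of Jensen's smoothing estimate \cite{Jen}. Its short proof is recalled in Section \ref{sec:app}.

\begin{lemma}\label{lem:jensen}
For Schwartz functions $\vt_1,\vt_2$, and for $\sigma\in\R$, $k\ge0$, $0<|t|\le1$,
$$\|\vt_1S_t(\vt_2f)\|_{H^{\sigma+k}}\le C|t|^{-k}\|f\|_{H^\sigma},$$
where $C$ is bounded by a product of Schwartz seminorms of $\vt_1$ and $\vt_2$.
\end{lemma}

Let $d\ge4$ and $\max(\al,0)<\be<\be'<\frac12$. Put
$$X_T=C_TH^{\frac12},\qquad\cz_T=L^\infty_TH^{-\be'}+L^{2d}_TL^2.$$
If $0<2\delta<\min(\frac12-\be',\frac14)$, Lemma \ref{lem:jensen} and H\"older's inequality in time yield
\begin{equation}\label{gain}
\|\vt_1\ci(\vt_2F)\|_{C_TH^{1/2+\delta}}\le CT^\delta\|F\|_{\cz_T},
\end{equation}
with $C$ as in the lemma. By the embedding $H^{1/2}\subset L^{2d/(d-1)}$ and by \eqref{prod},
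\begin{equation}\label{bil}
\|fg\|_{\cz_T}\lesssim\|f\|_{\ce_T}\|g\|_{X_T},\qquad\|Vg\|_{\cz_T}\lesssim\|V\|_{C_1W^{-\be,\infty}}\|g\|_{X_T}.
\end{equation}
Consider two solutions $w,w'$ of \eqref{fix}, with data $(\phi,\Xi)$ and $(\phi',\Xi')$. If $T$ is small in terms of $\|w\|_{\ce_T}$, $\|w'\|_{\ce_T}$, $\|\Xi\|$ and $\|\Xi'\|$, these bounds give
\begin{equation}\label{stab}
\|w-w'\|_{X_T}\lesssim\|\phi-\phi'\|_{H^{1/2}}+\|\Xi-\Xi'\|.
\end{equation}
Iterating on short intervals proves uniqueness in $\ce_T$. The difficulty is existence, since \eqref{gain} does not control the $L^{2d}$ norm.

\subsection{A probabilistic Bernstein inequality}
Fix $m\ge0$. A \emph{coefficient of width $\Lambda$} is an $\cf_m$-measurable element of the algebra $C_1H^d$ with spectrum in $\overline{B(0,\Lambda)}$. A \emph{monomial} is a field built from finitely many factors of two kinds: coefficients $b$, and products $b\psi_j$ where $j>m$ and $b$ is a time-independent coefficient. The operations allowed are products, conjugation, multiplication by deterministic continuous functions of time, $\ci$, and the operators $Q_N$.

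The \emph{degree} of a monomial is the number of its factors $b\psi_j$. Its \emph{width} is the sum of the widths of its coefficients. Both are counted with repetition. A field has \emph{type $(K,\Lambda)$ over $\cf_m$} if it is a finite sum of monomials of degree at most $K$ and width at most $\Lambda$.

\begin{lemma}\label{lem:bern}
If $f$ has type $(K,\Lambda)$ over $\cf_m$, with $K,\Lambda\ge1$, then for all $A>0$ and $T\le1$,
$$\PP\Big(\|f\|_{L^{2d}_TL^{2d}}>A\,\Lambda^{\frac{d-1}2}\|f\|_{C_TL^2}\Big)\le C_{K,d}\,A^{-\frac1{2K}}.$$
\end{lemma}

The point is that the frequencies of the $\psi_j$ do not enter this bound. The proof is in Section \ref{sec:app}.

\subsection{Solving the equation}
Fix $\delta>0$ small enough for \eqref{gain} to hold and for $\sum_n2^{\delta n}\E\|\Xi_n-\Xi_{n-1}\|$ to be finite. Let $\Omega_R$ be the event on which, for all $n\ge1$,
$$\|\Xi_n-\Xi_{n-1}\|\le R2^{-\delta n}\qquad\text{and}\qquad\|\jb x^{-d}\Psi_n\|_{C_1H^d}\le R2^{C_0n}.$$
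For a suitable constant $C_0$, \eqref{crude} shows that $\PP(\Omega_R)\to1$ as $R\to\infty$.

\begin{proposition}\label{prop:newton}
For every $R\ge1$ there is $R'$ with the following property. Given $\ep_0>0$, there is $T>0$ such that, for each $\phi$ with $\|\phi\|_{H^s}\le R$, on $\Omega_R$ minus an event of probability at most $\ep_0$, equation \eqref{fix} with $\Xi=\Xi_n$ has for every $n\le\infty$ a solution satisfying $\|w_n\|_{\ce_T}\le R'$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Parameters and approximate maps.} Set
$$b=\min\big(1,\tfrac13(s-\tfrac d2)\big),\qquad a=\tfrac{d-1}2+2b,$$
so that $a+b\le s-\frac12$. Choose $\ep\in(0,\frac12]$ with $\delta/\ep\ge a+b$. Then choose an integer $J$ so large that $\kappa:=\ep^{-1/J}$ satisfies $\kappa a<a+\ep b$. For $M_0\ge2$, to be fixed later, put
$$M_i=M_0^{\kappa^i},\qquad N_i=M_i^{1/\ep}=M_{i+J},\qquad n_i=\lfloor\log_2N_i\rfloor,\qquad\nu_i=\lceil\log_2M_i\rceil.$$
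All constants below are independent of $M_0$, $T$, $i$, $n$ and $\phi$.

Fix $n\le\infty$. Let $\rho_i,\chi_i,\phi_i$ be the images of $\rho,\chi,\phi$ under $Q_{M_i}$. Let $\Xi^i=(V^i,U^i)$ be obtained from $\Xi_{\min(n,n_i)}$ by replacing $\rho$ with $\rho_i$ everywhere, including in the definition of $Y$. Put
$$\ck_iF=Q_{N_i}\big(\rho_i\,\ci(\chi_iF)\big),\qquad\Gamma_i(w)=\rho_iS\phi_i+\ck_i\cn_{\Xi^i}(w).$$
Every Schwartz seminorm of $\rho-\rho_i$ and of $\chi-\chi_i$ is $O(N_i^{-k})$, for all $k$. By the algebra property of $C_1H^d$, replacing $\rho$ with $\rho_i$ changes $\Xi_{\min(n,n_i)}$ by $O(N_i^C\|\jb x^d(\rho-\rho_i)\|_{H^d})$ on $\Omega_R$. Using also the extra $\delta$ derivatives in \eqref{gain}, we get on $\Omega_R$
\begin{equation}\label{app1}
\|\Xi^i-\Xi_n\|+\|\ck_i-\ck\|_{\cz_T\to X_T}\lesssim N_i^{-\delta}\le M_i^{-a-b}.
\end{equation}
Since $s>\frac d2$, we can choose $R'$, depending on $R$ but not on $M_0$, such that $\|\rho_0S\phi_0\|_{\ce_1}\le R'-1$. As $\|\phi-\phi_i\|_{H^{1/2}}\lesssim M_i^{1/2-s}$, we obtain on $\Omega_R$
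\begin{equation}\label{app2}
\|\Gamma_i(w)-\Gamma(w)\|_{X_T}\lesssim M_i^{-a-b}\qquad\text{whenever }\|w\|_{\ce_T}\le R'.
\end{equation}

\smallskip
\noindent\textbf{Step 2: The scheme.} Let $w^0=\rho_0S\phi_0$, and $\cl_i=0$ for $i<0$. For $i\ge0$ define
\begin{gather*}
e_i=\Gamma_i(w^i)-w^i,\qquad\cl_ih=2\ck_i\Re\big(\overline{(w^i+V^i)}\,h\big),\\
y_i=\sum_{k=0}^{\nu_i-1}\cl_{i-J}^ke_i,\qquad w^{i+1}=w^i+y_i.
\end{gather*}
These fields are almost surely defined on $[0,1]$ and do not depend on $T$. We have $(1-\cl_{i-J})y_i=e_i-\cl_{i-J}^{\nu_i}e_i$. Expanding the square in $\Gamma_i(w^i+y_i)$ therefore gives
\begin{equation}\label{err}
e_{i+1}=(\Gamma_{i+1}-\Gamma_i)(w^{i+1})+(\cl_i-\cl_{i-J})y_i+\ck_i|y_i|^2+\cl_{i-J}^{\nu_i}e_i.
\end{equation}

\smallskip
\noindent\textbf{Step 3: The type of $y_i$.} By induction, $w^l$ and $w^{l+1}$ are $\cf_{n_l}$-measurable and have spectrum in $\overline{B(0,N_l)}$. Fix $i$ and let $m=\lfloor\log_2M_i\rfloor$. For $l\le i-J$ we have $N_l\le M_i$, so $w^l$ and $V^l$ are coefficients of width $5M_i$ over $\cf_m$. So is $w^0$. For $l\le i$, an application of $\cl_{l-J}$ thus preserves the degree and adds $O(M_i)$ to the width.

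Splitting the linear solution at the level $m$, we see that $V^l$ and $U^l$ have type $(4,CM_i)$ for $l\le i$. Suppose that $l\le i$ and that $w^l$ has type $(K,\Lambda)$, with $K\ge4$ and $\Lambda\ge CM_i$. Then $y_l$ and $w^{l+1}$ have type $(2K,3\Lambda+C\nu_iM_i)$. We start from $l=\max(0,i-J)$ and apply this at most $J+1$ times. We find that $y_i$ has type $(2^{J+3},C\nu_iM_i)$.

As $n$ varies, $y_i$ depends only on $\min(n,n_i)$. Apply Lemma \ref{lem:bern} with $A=M_i^b(C\nu_i)^{-(d-1)/2}$, and take a union bound. Outside an event of probability at most $C\sum_i(\log_2M_i)^CM_i^{-c}$, for some $c>0$, we have
\begin{equation}\label{good}
\|y_i\|_{L^{2d}_TL^{2d}}\le M_i^{a-b}\|y_i\|_{X_T}\qquad\text{for all }i\text{ and }n.
\end{equation}
For $M_0$ large this probability is at most $\ep_0$, whatever the value of $T$.

\smallskip
\noindent\textbf{Step 4: Convergence.} We work on $\Omega_R$ and assume \eqref{good}. We take $M_0$ large, and then $T$ small in terms of $M_0$. Let us show by induction that
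\begin{equation}\label{ind}
\|e_i\|_{X_T}\le M_i^{-a},\qquad\|w^i\|_{\ce_T}\le R'.
\end{equation}
This holds for $i=0$, because $\|e_0\|_{X_T}\lesssim T^\delta$. Assume it up to rank $i$, and let $l\le i$. By \eqref{gain} and \eqref{bil}, $\|\cl_l\|_{X_T\to X_T}\le CT^\delta\le\frac12$. Hence $\|y_l\|_{X_T}\le2M_l^{-a}$, and \eqref{good} gives $\|y_l\|_{\ce_T}\le4M_l^{-b}$. For $M_0$ large, $\sum_{l\ge k}M_l^{-b}\le2M_k^{-b}\le\frac14$ for all $k$. Thus $\|w^{i+1}\|_{\ce_T}\le R'$.

If $i\ge J$, then \eqref{app1} yields
$$\|\cl_i-\cl_{i-J}\|_{X_T\to X_T}\lesssim\|w^i-w^{i-J}\|_{\ce_T}+M_{i-J}^{-a-b}\lesssim M_{i-J}^{-b}=M_i^{-\ep b}.$$
If $i<J$, the same bound holds as soon as $T^\delta\le M_J^{-\ep b}$. So the second term of \eqref{err} is $O(M_i^{-a-\ep b})$ in $X_T$. The other three are $O(M_i^{-a-b})$, by \eqref{app2}, by \eqref{bil} and by $2^{-\nu_i}\le M_i^{-1}$ respectively. For $M_0$ large we conclude that
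$$\|e_{i+1}\|_{X_T}\le CM_i^{-a-\ep b}\le M_i^{-\kappa a}=M_{i+1}^{-a}.$$
This proves \eqref{ind}. The sequence $(w^i)$ converges in $\ce_T$, and by \eqref{app2} and \eqref{ind} its limit solves \eqref{fix}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wp} when $d\ge4$}
Let $R\to\infty$ and $\ep_0\to0$ in Proposition \ref{prop:newton}. Almost surely, the solutions $w_n$, $n\le\infty$, exist on a common interval $[0,T]$ and are bounded in $\ce_T$. Uniqueness was proved above. After reducing $T$, \eqref{stab} gives $w_n\to w_\infty$ in $X_T$. By \eqref{bil}, $\cn_{\Xi_n}(w_n)\to\cn_{\Xi_\infty}(w_\infty)$ in $\cz_T$, so $v_n\to v$ in $C_TH^{-1/2}$. Together with Proposition \ref{prop:sto}, this proves the theorem. \qed

\section{Analysis of the equation when $\al_H\le-\frac12$}\label{sec:ip}

In this section $\al\ge\frac12$ and $(f,g)=\Re\int_0^T\!\int f\bar g\,dx\,dt$. For random fields, we write $f_n\rightharpoonup f$ if $(f_n)$ is bounded in $L^2(\Omega;L^2_TL^2)$ and if $(f_n,\vt)\to(f,\vt)$ in probability for every complex space-time test function $\vt$. In this case, if $z_n\to z$ in $L^2_TL^2$ on some event, then $(f_n,z_n)\to(f,z)$ in probability on that event. To see this, approximate $z$ by a random test function taking finitely many values.

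We shall compare two solutions, so that the counterterms cancel. The main step is the following rigidity statement.

\begin{proposition}\label{prop:rig}
Let $k$ be a random element of $L^2_TL^2$ which is independent of $\ct_m$ for some $m$. Let $w_n,\tilde w_n$ be random elements of $L^2_TL^2$, supported in $\supp\rho$. Assume that, on an event $\Omega_0$ and along a deterministic subsequence, both sequences converge in $L^2_TL^2$ and
$$z_n:=w_n-\tilde w_n=k+\rho\,\ci F_n,\qquad F_n:=|\rho\Psi_n+w_n|^2-|\rho\Psi_n+\tilde w_n|^2.$$
Let $z=\lim z_n$. Then, almost surely on $\Omega_0$, one has $\int\rho\Im z(t)\,dx=0$ for almost every $t$. If $d\ge2$ or $\al\ge1$, one even has $\rho\Im z=0$.
\end{proposition}

Throughout, we use the decomposition
\begin{equation}\label{Fn}
F_n=2\Re(\rho\overline{\Psi_n}z_n)+f_n,\qquad f_n=|w_n|^2-|\tilde w_n|^2,
\end{equation}
in which $(f_n)$ is bounded in $L^1_TL^1$ on $\Omega_0$. We fix a real function $\vp\in C_c^\infty((0,T)\times\{\rho\ne0\})$.

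\subsection{A corrected test function}
Assume $\frac12\le\al<1$. We add a random corrector to $\vp$, in the spirit of the perturbed test function method \cite{PSV}. The corrector has a paraproduct structure, as in \cite{GIP}.

Set $\la_n=\sum_{j=1}^n2^{j(2\al-1)}$, which tends to infinity. Choose integers $j_0=j_0(n)\to\infty$ with $2^{j_0}=o(\la_n)$. Below, the indices $i$ and $j$ range over $(j_0,n]$. Let $\psi_j^*$ be the part of $\psi_j$ coming from $A_j^*$, let $Q^j=Q_{2^{j-2}}$, and let $\ci^*G(t)=\imath\int_t^TS_{t-t'}G(t')\,dt'$ be the adjoint of $\ci$. Define real fields by $G_{j_0}=\vp$ and
$$h_j=Q^jG_{j-1},\qquad g_j=2\chi\Re\ci^*(\rho^2\psi_j^*h_j),\qquad G_j=G_{j-1}+g_j.$$
Finally, put
$$R_n=G_n\Psi_n-\sum_j\psi_j^*h_j,\qquad\ca f(x)=\int_{\mathbb S^{d-1}}\int_\R f(x+re)\,dr\,\varsigma(de),$$
where $\varsigma(de)=\prod_l|e_l|^{1-2H_l}de$. This measure is finite, so $\ca$ maps compactly supported $L^2$ functions into $L^2_{\rm loc}$. The operator $\ca$ is symmetric.

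\begin{lemma}\label{lem:test}
The quantities $\E\|G_n\|_{L^\infty_{t,x}}$ and $\E|h_j(t,x)|^2$ are uniformly bounded. Moreover, for some $c>0$,
$$\la_n^{-1}R_n\rightharpoonup-\imath c\,t\,\chi\,\ca(\rho^2\vp).$$
\end{lemma}

\begin{proof}
\textbf{Step 1: Bounds on $g_j$.} If the spectrum of $f$ avoids $B(0,2^j/10)$, Lemma \ref{lem:jensen} gives $\|\vt_1S_t(\vt_2f)\|_{L^2}\lesssim\jb{2^jt}^{-2}\|f\|_{L^2}$. For a field $G$ with such a spectrum, it follows that
\begin{equation}\label{one}
\|\vt_1\ci^*(\vt_2G)\|_{L^\infty_TL^2}\lesssim2^{-j}\|G\|_{L^\infty_TL^2}.
\end{equation}
Expanding the recursion, we write $g_j=\sum g_{\mathbf j}$, where $\mathbf j=(j_1,\dots,j_r)$ runs over the chains $j_0<j_1<\dots<j_r=j$. The field $g_{\mathbf j}$ is a multiple integral over $A_{j_1}^*\times\dots\times A_{j_r}^*$. We claim that its amplitude, which is supported in $\supp\chi$, satisfies
\begin{equation}\label{amp}
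\|a_{\mathbf j}(\cdot\,;\theta_1,\dots,\theta_r)\|_{L^\infty_TH^{d+2}}\le\prod_{l=1}^rC2^{-j_l}\varpi(\theta_l).
\end{equation}
Let $a$ be the amplitude of the chain without its last index, with $a=\vp$ if $r=1$. Let $\zeta=\eta_1+\dots+\eta_{r-1}$. Then $a_{\mathbf j}(\theta_1,\dots,\theta_r)=\tilde a(\theta_1,\dots,\theta_r)+\overline{\tilde a(-\theta_1,\dots,-\theta_r)}$, where
$$\tilde a=e^{-\imath x\cdot(\zeta+\eta_r)}\chi\,\ci^*\big(\rho^2\ga(\theta_r)e^{\imath x\cdot\eta_r}Q^j(e^{\imath x\cdot\zeta}a)\big).$$
Since $|\eta_r|\ge2^j/\sqrt8$, \eqref{one} applies and gives $\|\tilde a\|_{L^\infty_TL^2}\lesssim2^{-j}\varpi(\theta_r)\|a\|_{L^\infty_TL^2}$. A Fourier multiplier conjugated by a plane wave is again a Fourier multiplier. So the derivatives of $\tilde a$ fall only on $\chi$, $\rho^2$ and $a$, and the same bound holds in $H^{d+2}$. This proves \eqref{amp}.

By Lemma \ref{lem:mu}$(a)$ and \eqref{gauss}, $\|g_{\mathbf j}(t,x)\|_{L^p(\Omega)}\le\prod_lC_p2^{j_l(\al-1)}$. A space derivative costs a factor $O(2^j)$. A time derivative costs at most $O(8^j)$, because $\partial_t\ci^*G=-\imath\Delta\ci^*G-\imath G$. Since $\al<1$, the product $\prod_{i>j_0}(1+C_p2^{i(\al-1)})$ is finite, and it tends to $1$ as $n\to\infty$. Summing over the chains, we get
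\begin{equation}\label{gj}
\|g_j(t,x)\|_{L^p(\Omega)}+2^{-j}\|\nabla g_j(t,x)\|_{L^p(\Omega)}+8^{-j}\|\partial_tg_j(t,x)\|_{L^p(\Omega)}\lesssim_p2^{j(\al-1)}.
\end{equation}
Let $g_j^1$ be the term of $g_j$ given by the chain of length one. Then $g_j-g_j^1$ satisfies \eqref{gj} with an extra factor $o(1)$, uniformly in $j$. The first assertion of the lemma follows from \eqref{gj} and \eqref{sup}.

\smallskip
\noindent\textbf{Step 2: The size of $R_n$.} Let $g_{i,j}=g_i$ if $i\ge j$, and $g_{i,j}=(1-Q^j)g_i$ if $i<j$. Then
$$R_n=G_n\Big(\Psi_n-\sum_j\psi_j^*\Big)+\sum_j\psi_j^*(1-Q^j)\vp+\sum_{i,j}\psi_j^*g_{i,j}.$$
We take norms in $L^2(\Omega;L^2_TL^2)$. By Lemma \ref{lem:mu}$(a)$ and \eqref{gj}, the first term is $O(2^{\al j_0})=o(\la_n)$. The second one is $O(1)$. For the third, we have
$$\|\psi_j^*g_{i,j}\|\lesssim2^{\al(i+j)-\max(i,j)}.$$
For $i\ge j$, this follows from H\"older's inequality and \eqref{gj}. For $i<j$, it follows from independence and from $\|(1-Q^j)g_i\|_{L^2}\lesssim2^{-j}\|\nabla g_i\|_{L^2}$. These bounds add up to $O(\la_n)$. They also show that, up to an error $o(\la_n)$, we may replace $R_n$ by $\sum_{i,j}\psi_j^*g^1_{i,j}$, where $g^1_{i,j}$ is defined from $g_i^1$ in the same way.

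\smallskip
\noindent\textbf{Step 3: Fluctuations.} By \eqref{amp}, the amplitude of $g^1_{i,j}$ at $\theta'$ has $H^1$ norm $O(2^{-\max(i,j)}\varpi(\theta'))$. Test the centred part of $\psi_j^*g^1_{i,j}$ against a test function, and integrate by parts once in $x$. By Lemma \ref{lem:mu}$(a)$ and $(b)$, the variance of the result is bounded by a constant times
$$4^{-\max(i,j)}\iint_{A_j\times A_i}\jb{\eta+\eta'}^{-2}d\mu\,d\mu\lesssim2^{2\al(i+j)-3\max(i,j)}.$$
The standard deviations thus add up to $O(\sum_j2^{j(2\al-3/2)})=o(\la_n)$.

\smallskip
\noindent\textbf{Step 4: The mean.} Only the terms with $i=j$ have a nonzero mean. Let $N=2^j$ and $\Phi=\rho^2Q^j\vp$, extended by $0$ for $t\ge T$. As $j\to\infty$, $\Phi\to\rho^2\vp$ in $C_c^\infty$. We have $g_j^1=\chi(X+\overline X)$, where by \eqref{gal} the field $X=\ci^*(\Phi\psi_j^*)$ has amplitude
$$b(t,x;\theta)=\imath\int_0^1e^{-\imath r|\eta|^2}\ga_{t+r}(\theta)\,(S_{-r}\Phi_{t+r})(x-2r\eta)\,dr.$$
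Let $x\in\supp\chi$. Then $|b|\lesssim N^{-1}\ga^*(\theta)$, and Lemma \ref{lem:mu}$(a)$ gives
$$\E[\psi_j^*X]=\int_{A_j^*}\ga_t(-\theta)\,b\,d\fm=O(N^{2\al-2}).$$
Next, $S_{-r}\Phi_{t+r}-\Phi_t=O(r)$ in the Schwartz class. The definition of $\ga$ also gives
$$|e^{-\imath r|\eta|^2}\ga_{t+r}-\ga_t|\lesssim\min(r,\varpi)\le r^{1/4}\varpi^{3/4}.$$
Since $\int_0^1r^{1/4}\jb{rN}^{-2}dr\lesssim N^{-5/4}$, we obtain for large $j$
$$b=\frac{\imath\ga_t(\theta)}{2|\eta|}\int_0^\infty\Phi_t\Big(x-r\frac\eta{|\eta|}\Big)dr+O\big(N^{-5/4}\varpi^{3/4}\big).$$
Insert this into $\E[\psi_j^*\overline X]=\int_{A_j^*}\ga_t\bar b\,d\fm$. The error is $O(N^{2\al-5/4})$, by Lemma \ref{lem:mu}$(a)$. Both $\ga_t$ and $A_j^*$ are radial in $\eta$, and the angular part of $\fm$ is the even measure $\varsigma$. Lemma \ref{lem:mu}$(d)$ then gives, with bounded pointwise convergence,
$$2^{-j(2\al-1)}\E[\psi_j^*g_j^1]\longrightarrow-\imath c\,t\,\chi\,\ca(\rho^2\vp).$$
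We conclude by summing over $j\in(j_0,n]$, since $\la_{j_0}=o(\la_n)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rig}}
\

\noindent\textit{First case: $\frac12\le\al<1$.} The function $F_n$ is real and supported in $\supp\rho$. Hence
$$(F_n,g_j)=2(\rho\,\ci F_n,\rho\psi_j^*h_j)=2(z_n-k,\rho\psi_j^*h_j).$$
By \eqref{Fn}, $(F_n,G_n)=(f_n,G_n)+2(z_n,\rho\Psi_nG_n)$. Since $\vp=G_n-\sum_jg_j$, we obtain the exact identity
\begin{equation}\label{key}
(F_n,\vp)=(f_n,G_n)+2(z_n,\rho R_n)+2\sum_j(k,\rho\psi_j^*h_j).
\end{equation}
The left-hand side equals $(z_n-k,\rho^{-1}P\vp)$, which is bounded on $\Omega_0$. By Lemma \ref{lem:test}, $(f_n,G_n)$ is bounded in probability on $\Omega_0$.

Consider the last sum. If $f=\chi f$, then $|\hat f|^2\lesssim|\hat\chi|*|\hat f|^2$. Lemma \ref{lem:mu}$(b)$ thus gives $\E|\int f\psi_j^*(t)\,dx|^2\lesssim2^{j(2\al-1)}\|f\|_{L^2}^2$ for deterministic $f$. Once $j_0\ge m$, the terms of the sum are martingale differences conditionally on $k$. By the bound on $h_j$, the conditional variance of the sum is $O(\la_n\|k\|_{L^2_TL^2}^2)$.

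Divide \eqref{key} by $\la_n$ and let $n\to\infty$. With $\mathsf q=\rho\Im z$, Lemma \ref{lem:test} gives
$$\int_0^T\!\!\int t\,\mathsf q\,\ca(\rho^2\vp)\,dx\,dt=0\qquad\text{almost surely on }\Omega_0.$$
Let $\vp$ run through a countable family which is dense in $L^2((0,T)\times\{\rho\ne0\};\R)$. For almost every $t$, we find that $\ca\mathsf q_t=0$ almost everywhere on $\{\rho\ne0\}$. Therefore
$$0=\int\mathsf q_t\,\ca\mathsf q_t\,dx=\int_{\mathbb S^{d-1}}\int_{e^\perp}\Big(\int_\R\mathsf q_t(y+re)\,dr\Big)^2dy\,\varsigma(de).$$
If $d=1$, this says that $\int\mathsf q_t\,dx=0$. If $d\ge2$, it says that the continuous function $\widehat{\mathsf q_t}$ vanishes on $e^\perp$ for almost every $e$, so that $\mathsf q_t=0$.

\smallskip
\noindent\textit{Second case: $\al\ge1$.} Let $N=2^n$ and $g=\vp\Psi_n$. Testing $F_n=P\ci F_n$ against $g$ gives
\begin{equation}\label{key2}
\iint\rho\vp\big(|\Psi_n|^2\overline{z_n}+\overline{\Psi_n}^{\,2}z_n\big)+\iint f_n\bar g=\iint(z_n-k)\rho^{-1}\overline{Pg}.
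\end{equation}
By Lemma \ref{lem:mu}$(a)$ and $(d)$, for every $\al\ge\frac12$ there is $c>0$ such that
\begin{equation}\label{var}
N^{-2\al}\E|\Psi_n(t,x)|^2\to ct,\qquad N^{-2\al}\E[\Psi_n(t,x)^2]\to0,
\end{equation}
boundedly. When tested against a test function, $|\Psi_n|^2$ and $\Psi_n^2$ have variance $O(\iint_{D_n^2}\jb{\eta+\eta'}^{-2}d\mu\,d\mu)=O(N^{4\al-1})$. Hence $N^{-2\al}\vp|\Psi_n|^2\rightharpoonup ct\vp$ and $N^{-2\al}\vp\Psi_n^2\rightharpoonup0$.

By \eqref{sup}, $\E\|g\|_{L^\infty_{t,x}}=o(N^{2\al})$. Moreover, $Pg=\vp\dot B_n+(P\vp)\Psi_n-2\nabla\vp\cdot\nabla\Psi_n$ has norm $O(N^{\al+1})=O(N^{2\al})$ in $L^2(\Omega;L^2_TL^2)$. These two facts give $N^{-2\al}Pg\rightharpoonup0$. Dividing \eqref{key2} by $N^{2\al}$, we obtain $\iint t\rho\vp\bar z=0$ almost surely on $\Omega_0$. By density, $\rho z=0$. \qed

\subsection{Proof of Theorem \ref{thm:ip}}
Let $\phi$ and $\phi'$ be convergent data, possibly equal, with events $\Omega_1$, $\Omega_1'$ and a common time $T$. Fix $m$. On an extended probability space, we realize the two experiments (noise, solutions and event) so that they share the shells $j>m$ of the noise and are conditionally independent given $\ct_m$. Primes refer to the second experiment. Then $\Psi_m$, $\Psi_m'$ and $\ct_m$ are independent, and $\Omega_0:=\Omega_1\cap\Omega_1'$ satisfies
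\begin{equation}\label{overlap}
\PP(\Omega_0)=\E\big[\PP(\Omega_1|\ct_m)\,\PP(\Omega_1'|\ct_m)\big]\xrightarrow[m\to\infty]{}\PP(\Omega_1)\PP(\Omega_1')>0,
\end{equation}
by reverse martingale convergence and Kolmogorov's zero-one law.

For $n\ge m$, set $w_n=\rho(u_n-\Psi_n)$ and $\tilde w_n=\rho(u_n'-\Psi_n')+\rho(\Psi_m'-\Psi_m)$. Then $\rho\Psi_n+\tilde w_n=\rho u_n'$. Subtracting the two equations \eqref{eqn} removes $\sigma_n$. Proposition \ref{prop:rig} therefore applies with
$$k=\rho S(\phi-\phi')+\rho(\Psi_m-\Psi_m'),$$
which belongs to $L^2_TL^2$ by \eqref{kato}. If $w$ and $w'$ are the limits in the two experiments, then
$$z=w-w'+\rho(\Psi_m-\Psi_m').$$

$(i)$ Take $\phi'=\phi$, and reduce the events so that $\|w\|_{L^2_TL^2}$ and $\|w'\|_{L^2_TL^2}$ are bounded on them by a constant. Since $\rho\Im z=0$, the variable
$$X_m=\|\rho^2\Im(\Psi_m-\Psi_m')\|_{L^2_TL^2}^2$$
is bounded on $\Omega_0$ by a constant $C$ independent of $m$. On the other hand, $X_m$ belongs to the chaoses of order at most two, and $\E X_m\to\infty$ by \eqref{var}. So $\PP(X_m\le C)\to0$ by \eqref{gauss}. This contradicts \eqref{overlap}.

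$(ii)$ Choose $m$ with $\PP(\Omega_0)>0$. On $\Omega_0$ we have $\int\rho\Im z(t)\,dx=0$ for almost every $t$. Average over $t\in(0,\ep)$ and let $\ep\to0$. The fields $\Psi_m$, $\Psi_m'$ are continuous and vanish at $t=0$, and both data are attained. Hence $\Im\jb{\phi-\phi',\rho^2}=0$. \qed

\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:jensen}}
The case $k=0$ is clear. The identity $x_lS_t-S_tx_l=2\imath t\,\partial_lS_t$ gives
$$\partial_l\big(\vt_1S_t(\vt_2f)\big)=(\partial_l\vt_1)S_t(\vt_2f)+\frac1{2\imath t}\Big(x_l\vt_1S_t(\vt_2f)-\vt_1S_t(x_l\vt_2f)\Big).$$
The estimate follows for integer $k$ by induction, and then for all $k\ge0$ by interpolation. \qed

\subsection{Proof of Lemma \ref{lem:bern}}
The fields $\psi_j$, $j>m$, are independent of $\cf_m$. By conditioning, we may assume that the coefficients are deterministic. Let $\Sigma_t(x)=\E|f(t,x)|^2$. We first show that $\Sigma_t$ has spectrum in $[-2\Lambda,2\Lambda]^d$.

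For $h\in\R^d$, let $f^h$ be obtained from $f$ by replacing each coefficient $b$ with $b(\cdot+h)$, and leaving the $\psi_j$ unchanged. The operations allowed in a monomial commute with translations, and the family $(\psi_j)$ is stationary in space. Hence $\Sigma_t(h)=\E|f^h(t,0)|^2$.

By \eqref{crude} and the algebra property, each monomial is a bounded real-multilinear function of its coefficients, with values in $L^2(\Omega;C_1H^d)$. A coefficient $b$ of width $\Lambda_b$ satisfies $\|\partial_l^kb\|_{C_1H^d}\le\Lambda_b^k\|b\|_{C_1H^d}$. By the Leibniz and multinomial formulas,
$$\|\partial_l^k\Sigma_t\|_{L^\infty}\le C_f(2\Lambda)^k\qquad(k\ge0,\ 1\le l\le d),$$
with $C_f$ independent of $k$. Thus $\Sigma_t$ is bounded and of exponential type at most $2\Lambda$ in each variable. The claim follows from the Paley--Wiener theorem. The size of $C_f$ plays no role.

Let $L^2:=\max_{t\le T}\E\|f(t)\|_{L^2(\R^d)}^2$, attained at $t_*$. We may assume $L>0$. Bernstein's inequality gives $\|\Sigma_t\|_{L^d(\R^d)}\lesssim\Lambda^{d-1}\|\Sigma_t\|_{L^1(\R^d)}\le\Lambda^{d-1}L^2$. By hypercontractivity,
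$$\E\int_0^T\!\!\int|f|^{2d}dx\,dt\le C_{K,d}\int_0^T\!\!\int\Sigma_t^d\,dx\,dt\le C_{K,d}\big(\Lambda^{\frac{d-1}2}L\big)^{2d}.$$
By Markov's inequality, the norm of $f$ in $L^{2d}([0,T]\times\R^d)$ is at most $A^{1/2}\Lambda^{(d-1)/2}L$, outside an event of probability $C_{K,d}A^{-d}$. The variable $\int|f(t_*)|^2dx$ belongs to the chaoses of order at most $2K$ and has mean $L^2$. By \eqref{gauss}, it is at least $A^{-1}L^2$, outside an event of probability $C_KA^{-1/(2K)}$. These two bounds prove the lemma for $A\ge1$, and it is trivial for $A<1$. \qed

\end{document}
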